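\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\P{\mathbb P}\def\E{\mathbb E}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\bS{\mathbb S}\def\bH{\mathbb H}\def\1{\mathbf 1}
\def\cF{\mathcal F}\def\cH{\mathcal H}\def\cO{\mathcal O}
\def\cA{\mathcal A}\def\cG{\mathcal G}\def\cD{\mathcal D}

\title{Sharp solvability and integrability conditions for\\ the forward-backward systems of utility maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the coupled forward-backward system of Horst, Hu, Imkeller, R\'eveillac and Zhang in incomplete, non-Markovian markets. For utilities on the real line that are reasonably elastic at $-\infty$, we give a necessary and sufficient condition for unique solvability. When the relative risk tolerance has limits $\beta_\pm$ at $\pm\infty$, we prove that the solution is $p$-integrable for all bounded data if and only if $\beta_+\in\{0,1\}$ and $(p-1)\beta_-\le1$. We also give a negative answer to the square integrability question for power utility with a random endowment.
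\end{abstract}

\noindent\textbf{AMS Subject Classification}: 60H10, 93E20, 91G10

\section{Introduction}

An agent with utility function $U$, initial capital $x$ and terminal endowment $H$ faces the control problem
\begin{equation}\label{problem}
\sup_{\pi}\ \E[U(X^\pi_T+H)],
\end{equation}
where $X^\pi$ is the wealth generated by the strategy $\pi$. For exponential utility, and for power or logarithmic utility with $H=0$, it reduces to one quadratic backward equation \cite{HIM}. For general $U$, Horst, Hu, Imkeller, R\'eveillac and Zhang \cite{HHIRZ} characterized optimal strategies by a fully coupled forward-backward stochastic differential equation (FBSDE). Their main results on the real line, Theorems 3.1, 3.2 and 3.5,\footnote{All references to statements of \cite{HHIRZ} concern the arXiv version of October 2011.} are conditional: they require square integrability of the strategy $\pi^*$, or of the control process $Z$, and of $U'(X_T^{\pi^*}+H)$. Solutions are constructed there only in complete markets. The characterization was extended to semimartingale and jump models in \cite{ST,SST}.

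Two existence results in incomplete markets are closest to this paper. Fromm and Imkeller \cite{FI} obtain a unique solution, with bounded $Z$, for Markovian Lipschitz data and bounded $H$. They assume $U''=-e^{-\kappa}$, where $\kappa'$ lies between two positive constants and $\kappa''$ is nonnegative and bounded. Mania and Tevzadze \cite{MT} deduce existence from the duality theory of \cite{S01,OZ}, for continuous semimartingale markets, bounded $H$ (or $H$ as in \cite{OZ}) and reasonable asymptotic elasticity at both ends. Their existence theorem gives neither uniqueness nor square integrability, and they note that it is unclear whether the hypothesis $U'(X_T^{\pi^*}+H)\in L^2$ is met.

In this paper we determine when these properties hold in the market model of \cite{HHIRZ}. We keep the usual elasticity condition at $-\infty$, and prove the following.
\begin{enumerate}
\item The system has a unique regular solution for all bounded data if and only if $(\log U'(a))^2/\log a\to\infty$ as $a\to\infty$. Existence and uniqueness extend to unbounded endowments, and the solution is optimal without any square integrability assumption (Theorem \ref{th:well}).
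\item Suppose that $\beta_\pm=\lim_{a\to\pm\infty}U'(a)/|aU''(a)|$ exist. In an incomplete market, the solution and the optimal strategy are $p$-integrable for all bounded data if and only if
\[
\beta_+\in\{0,1\}\quad\text{and}\quad (p-1)\beta_-\le1
\]
(Theorem \ref{th:class}). The utilities of \cite{FI} and of \cite[Theorem 3.5]{HHIRZ} all have $\beta_\pm=0$. The isolated value $\beta_+=1$ corresponds to logarithmic behaviour at large wealth.
\item If $0<\beta_-<\infty$ and $\beta_+<\infty$, then $U'(X_T^{\pi^*}+H)\in L^2$ for all bounded data if and only if $\beta_-\ge1$. The property also fails for exponential utility (Proposition \ref{pr:dual}).
\item For power utility with a positive bounded endowment, the optimal strategy can fail to be square integrable for every initial capital. This settles the question with which \cite{HHIRZ} closes (Theorem \ref{th:power}).
\end{enumerate}
The existence part of the first item refines known duality arguments. The main contribution is the second item.

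Section \ref{s:prelim} fixes the model. Section \ref{s:real} treats the real line and Section \ref{s:half} the half-line. Section \ref{s:links} compares the methods with earlier ones and states what remains open.

\section{Preliminaries}\label{s:prelim}

Let $W=(W^\cH,W^\cO)$ be a Brownian motion of dimension $d=d_1+d_2$, $d_1\ge1$, with augmented filtration $(\cF_t)_{t\le T}$. The superscripts $\cH$ and $\cO$ denote the first $d_1$ and the last $d_2$ coordinates, padded with zeros where needed. The traded returns are $dS=dW^\cH+\theta\,dt$, where $\theta=\theta^\cH$ is predictable and $|\theta|\le K$. A \emph{wealth process} is a process $X^\pi=x+\int\pi\cdot dS$, with $\pi=\pi^\cH$ predictable and $\int_0^T|\pi|^2dt<\infty$ a.s. By \emph{bounded data} we mean a bounded $\theta$, an $H\in L^\infty(\cF_T)$ and an initial capital $x$.

We write $\E_\tau$ for conditional expectation given $\cF_\tau$, and $C$ for constants that may change from line to line. The spaces $\bS^p$ and $\bH^p$ are defined by $\E\sup_t|X_t|^p<\infty$ and $\E(\int_0^T|Z|^2dt)^{p/2}<\infty$. Note that $\pi\in\bH^p$ implies $X^\pi\in\bS^p$. If a wealth process satisfies $|X|\le a$ up to a stopping time $\sigma$, then for every stopping time $\tau$
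\begin{equation}\label{qvX}
\E_\tau[\langle X\rangle_\sigma-\langle X\rangle_{\tau\wedge\sigma}]\le Ca^2,
\end{equation}
because the drift of $X^2$ is at least $\frac12|\pi|^2-2K^2X^2$.

A \emph{deflator} is a nonnegative local martingale of the form $dD=-D\theta\cdot dW+\nu\cdot dW^\cO$. Its product with any wealth process is a local martingale. The minimal deflator $M=\mathcal E(-\int\theta\cdot dW)$ defines the measure $d\Q^0=M_T\,d\P$, with expectation $\E^0$. If $D$ is a strictly positive martingale deflator, then $S$ is a Brownian motion under $d\Q=(D_T/D_0)\,d\P$. Hence $m=M_T/M_\tau$ satisfies
\begin{equation}\label{moments}
\E_\tau[m^k],\ \E^0_\tau[m^k],\ \E^\Q_\tau[m^k]\ \le\ e^{(k^2+|k|)K^2T/2},\qquad k\in\R.
\end{equation}
In particular $\log M_T$ has Gaussian tail bounds.

We pose \eqref{problem} over the class $\cA$ of strategies for which $X^\pi$ is a $\Q^0$-supermartingale. It contains the class $\Pi$ of strategies in $\bH^2$, which is the one used in \cite{HHIRZ}. By \eqref{qvX}, $\Pi$ contains all strategies with bounded wealth.

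\section{Utilities on the real line}\label{s:real}

We use the following conditions. The first is in force throughout this section.

\medskip\noindent
\textbf{(A1)} $U\in C^3(\R)$, $U'>0$, $U''<0$, and $\liminf_{a\to-\infty}aU'(a)/U(a)>1$.\\[3pt]
\textbf{(A2)} $(\log U'(a))^2/\log a\to\infty$ as $a\to+\infty$.\\[3pt]
\textbf{(A3)} $\E^0|H|<\infty$, and $\E[U(-\lambda H^-)]>-\infty$ for some $\lambda>1$.\\[3pt]
\textbf{(A4)} $\E[U(-\varepsilon H^+)]>-\infty$ for some $\varepsilon\in(0,1]$.

\medskip\noindent
Let $r=-U'/U''$ be the risk tolerance and let $I=(U')^{-1}$. With $P=X+Y$, the system of \cite[Theorem 3.2]{HHIRZ} reads
\begin{equation}\label{fbsde}
\left\{\begin{aligned}
X_t&=x+\int_0^t\pi^*_s\cdot dS_s,\qquad \pi^*=r(P)\theta-Z^\cH,\\
Y_t&=H-\int_t^TZ_s\cdot dW_s+\int_t^T\Big[\frac{U'''}{2U''}(P_s)\big(r(P_s)^2|\theta_s|^2+|Z^\cO_s|^2\big)+\pi^*_s\cdot\theta_s\Big]ds.
\end{aligned}\right.
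\end{equation}
A solution consists of continuous adapted $X,Y$ and a predictable $Z$ with $\int_0^T|Z|^2dt<\infty$ a.s.

\begin{lemma}\label{le:pair}
The formula $D=U'(X+Y)$ gives a bijection between solutions of \eqref{fbsde} and pairs $(X,D)$ in which $X$ is a wealth process starting at $x$, $D$ is a deflator with values in $U'(\R)$, and $D_T=U'(X_T+H)$.
\end{lemma}

\begin{proof}
Given the forward equation, the backward dynamics are equivalent to
\[
dP=\sigma\cdot dW-\frac{U'''}{2U''}(P)|\sigma|^2dt,\qquad \sigma=r(P)\theta+Z^\cO.
\]
By It\^o's formula, this is equivalent to $dD=-D\theta\cdot dW+U''(P)Z^\cO\cdot dW$, as in \cite[Remark 3.3]{HHIRZ}. The inverse map is $P=I(D)$, $Y=P-X$, $Z=r(P)\theta-\pi+\nu/U''(P)$.
\end{proof}

We call a solution \emph{regular} if $\pi^*\in\cA$ and both $D$ and $XD$ are martingales. The solutions considered in \cite[Theorem 3.5]{HHIRZ} are regular, since there $\pi^*\in\bH^2$ and $D\in\bS^2$.

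\subsection{Existence, uniqueness and verification}

\begin{theorem}\label{th:well}
\begin{enumerate}
\item[(a)] Under (A2) and (A3), the system \eqref{fbsde} has a regular solution for every $x\in\R$.
\item[(b)] If (A4) holds too, the regular solution is unique and $\pi^*$ is the unique optimizer of \eqref{problem} in $\cA$. The supremum over $\Pi$ has the same value, and it is attained if and only if $\pi^*\in\bH^2$.
\item[(c)] Conversely, suppose that for each $k>0$ the system with $\theta=(k,0,\dots,0)$ and $H=0$ has a regular solution for some $x$. Then (A2) holds.
\end{enumerate}
\end{theorem}

We first collect some convex analysis. For $a,z\ge0$ put
\[
V(z)=\sup_{b\in\R}\,(U(b)-bz),\qquad \Phi(a)=U(0)-U(-a),\qquad \Psi(z)=\sup_{b\ge0}\,(bz-\Phi(b)).
\]
The function $V$ decreases on $(0,U'(0)]$ to its minimum $U(0)$, and $\Psi(z)=V(z\vee U'(0))-U(0)$. By (A1), there are $q>1$ and $a_0>0$ such that $\Phi(a)/a^q$ is nondecreasing on $[a_0,\infty)$. Thus $U'(-\infty)=\infty$, and $\Phi(ka)\ge k^q(\Phi(a)-\Phi(a_0))$ for $k\ge1$. Taking conjugates gives the first of the inequalities
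\begin{equation}\label{doubling}
\Psi(k^{q-1}z)\le k^q(\Psi(z)+\Phi(a_0)),\qquad V(z)\le V(z')+\Psi(z)\quad(z\ge z'>0).
\end{equation}
The second follows from the shape of $V$. In particular $V$ and $|I|$ grow polynomially at infinity.

Condition (A2) says that $U'(\infty)=0$ and $\log I(e^{-s})=o(s^2)$ as $s\to\infty$. Since $V(z)\le V(1)+I(z)^+$ for $z\le1$, it implies
\begin{equation}\label{finite}
\E|V(yM_T)|<\infty\qquad\text{for all }y>0.
\end{equation}

\begin{lemma}\label{le:super}
Let $\pi\in\cA$ and $X=X^\pi$ satisfy $\E\Phi(\varepsilon X_T^-)<\infty$ for some $\varepsilon>0$. If $D$ is a martingale deflator with $\E\Psi(D_T)<\infty$, then $XD$ is a supermartingale.
\end{lemma}

\begin{proof}
Let $\xi=\varepsilon X_T^-$ and $b=(\E_t\xi^q)^{1/q}$. For $a\ge a_0$ we have $(\xi/a)^q\le1+\Phi(\xi)/\Phi(a)$. Taking $a=b/2$ on $\{b\ge2a_0\}$ and conditioning, we get $\Phi(b/2)\le\Phi(a_0)+\E_t\Phi(\xi)$. By H\"older's inequality and \eqref{moments}, $\varepsilon X_t^-\le\E^0_t\xi\le Cb$. The inequalities of Young and Jensen now give
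\[
\frac{\varepsilon}{2C}X_t^-D_t\le\Phi(b/2)+\Psi(D_t)\le\E_t[\Phi(a_0)+\Phi(\xi)+\Psi(D_T)].
\]
So the local martingale $XD$ is bounded below by a martingale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:well}]
(a) Let $\cG\subset L^\infty$ be the space of terminal values of bounded wealth processes starting at $0$. Let $\cD$ be the cone of all $\eta\in L^1_+$ that annihilate $\cG$. Its elements are exactly the terminal values of martingale deflators. Set
\[
F(g)=\E U(x+H+g),\qquad u=\sup_{\cG}F,\qquad J(\eta)=\E[V(\eta)+\eta(x+H)].
\]
By (A3), concavity and \eqref{finite}, $F$ is finite and bounded on bounded subsets of $L^\infty$. Being concave, it is continuous. Moreover $u\le J(\eta)$ for all $\eta\in\cD$, and $J(M_T)<\infty$.

\emph{Step 1: a dual minimizer.} Separate $\{(g,t):t<F(g)\}$ from $\cG\times\{u\}$. This gives $\mu\in(L^\infty)^*$ that vanishes on $\cG$ and satisfies $F\le u+\mu$. It is positive because $F$ is increasing. If $A_n\downarrow\emptyset$, then for every $k>0$
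\[
k\mu(\1_{A_n})\le u-F(-k\1_{A_n})\longrightarrow u-F(0).
\]
Hence $\mu$ is countably additive, and has a density $\xi\in\cD$. Put $G=I(\xi)-x-H$, where $I(0)=\infty$. Insert $g=(-n)\vee G\wedge n$ in $F(g)-\E[\xi g]\le u$. Monotone convergence gives $J(\xi)\le u$, so $J(\xi)=u=\min_\cD J$. The inequality $\lambda\xi H^-\le V(\xi)-U(-\lambda H^-)$ then shows that $V(\xi)$, $\Psi(\xi)$ and $\xi|H|$ are integrable.

\emph{Step 2: first order conditions.} Let $\zeta\in\cD$ with $J(\zeta)<\infty$. Differentiate $J(\xi+t(\zeta-\xi))$ at $t=0+$, using monotone convergence. It follows that $G(\zeta-\xi)$ is integrable with nonpositive mean. The choices $\zeta=M_T$ and $\zeta=2M_T$ show that $\xi>0$ a.s.\ and that $GM_T$ and $G\xi$ are integrable.

Now let $\eta\in\cD$ with $\eta\le C(\xi+M_T)$. By \eqref{doubling} and \eqref{finite}, $J(\eta+\delta M_T)<\infty$ for all $\delta>0$. Letting $\delta\to0$ gives $\E[G(\eta-\xi)]\le0$. As $\eta=0$ and $\eta=2\xi$ are allowed,
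\begin{equation}\label{foc}
\E[G\xi]=0,\qquad \E[G\eta]\le0\quad\text{for all such }\eta.
\end{equation}

\emph{Step 3: replication.} Let $D_t=\E_t\xi$, let $\Q$ be the associated measure, and let $X_t=x+\E^\Q_tG$. Then $X_0=x$, $XD$ is a martingale and $D_T=U'(X_T+H)$. Write $X=x+\int\pi\cdot dS+N$, where $N$ is a continuous $\Q$-local martingale orthogonal to $S$ with $N_0=0$. Let $\tau$ be a stopping time up to which $X$, $N$ and $\langle N\rangle$ are bounded. For large $c$ we have $\xi(c\pm N_\tau)\in\cD$, so \eqref{foc} gives $\E^\Q\langle N\rangle_\tau=\E^\Q[GN_\tau]=0$. Thus $X$ is a wealth process.

Finally, let $A\in\cF_t$ be a set on which $D_t/M_t$ is bounded. Apply \eqref{foc} to $\eta=\xi\1_{A^c}+\1_AD_tM_T/M_t$. This gives $\E[\1_AD_t(\E^0_tX_T-X_t)]\le0$. Hence the $\Q^0$-local martingale $X$ dominates the martingale $\E^0_tX_T$, and $\pi\in\cA$. Lemma \ref{le:pair} yields a regular solution. It satisfies
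\begin{equation}\label{value}
\E U(X_T+H)=J(\xi)+\E[G\xi]=u.
\end{equation}

(b) Let $(X,D)$ be any regular solution. We have $\Psi(D_T)+\Phi(P_T^-)=D_TP_T^-$ and
\[
D_TP_T^-\le D_T|X_T|+D_TH^-\le D_T|X_T|+\lambda^{-1}\big(\Psi(D_T)+\Phi(\lambda H^-)\big).
\]
Since $\lambda>1$, both $\Psi(D_T)$ and $\Phi(P_T^-)$ are integrable.

Let $X'$ be the wealth of a strategy in $\cA$. Then $U(X'_T+H)$ is bounded above by the integrable variable $V(M_T)+M_T(X_T'+H)$. Suppose that its expectation is not $-\infty$. Since $(X'_T)^-\le(X'_T+H)^-+H^+$, condition (A4) gives $\E\Phi(\varepsilon(X_T')^-/2)<\infty$. By Lemma \ref{le:super},
\[
\E[U(X'_T+H)-U(X_T+H)]\le\E[D_T(X'_T-X_T)]\le0.
\]
If the left side vanishes, strict concavity gives $X'_T=X_T$. The supermartingale $X'D$ then has constant mean, so $X'=X$. Every regular solution therefore has the unique optimal wealth as its forward component. This determines $D$, and hence $Y$ and $Z$. The assertion about $\Pi$ follows from \eqref{value}.

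(c) Under the measure associated with $D$, the process $W^1_t+kt$ is a Brownian motion. Hence $\E[D_T\mid W^1]=D_0M_T$. With $y=2D_0$, Markov's inequality gives $\P(D_T\le yM_T\mid W^1)\ge\frac12$. So $U'(\infty)=0$, and
\[
I(ye^{-s})^+\,\Q^0(M_T\le e^{-s})\le\E^0[I(yM_T)^+]\le2\E^0[X_T^+]<\infty.
\]
Therefore $\limsup_{s\to\infty}s^{-2}\log I(e^{-s})\le1/(2k^2T)$. Let $k\to\infty$.
\end{proof}

Remark \ref{rk:nonunique} shows that (A4) cannot be replaced by $H\in L^2$.

\subsection{Integrability: incomplete markets}

We now state the main result. Whenever the limits exist in $[0,\infty]$, put
\[
\beta_\pm=\lim_{a\to\pm\infty}\frac{r(a)}{|a|}.
\]
By l'H\^opital's rule, the elasticity in (A1) then converges to $1+1/\beta_-$, so (A1) forces $\beta_-<\infty$.

\begin{theorem}\label{th:class}
Let $d_2\ge1$ and $p>1$, and suppose that $\beta_\pm$ exist. The following are equivalent.
\begin{enumerate}
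\item[(i)] For all bounded data, \eqref{fbsde} has a regular solution with $X,Y\in\bS^p$ and $Z,\pi^*\in\bH^p$.
\item[(ii)] For all bounded data, \eqref{fbsde} has a regular solution with $X\in\bS^p$.
\item[(iii)] $\beta_+\in\{0,1\}$ and $(p-1)\beta_-\le1$.
\end{enumerate}
\end{theorem}

Together with Theorem \ref{th:well}(b), the case $p=2$ decides when the problem posed in \cite{HHIRZ} can be solved.

\begin{corollary}
Let $d_2\ge1$, assume (A2), and suppose that $\beta_\pm$ exist. Problem \eqref{problem} has an optimizer over $\Pi$ for all bounded data if and only if $\beta_+\in\{0,1\}$ and $\beta_-\le1$.
\end{corollary}

For example, the SAHARA utilities of \cite{CPV} have $r(a)=\sqrt{a^2+c^2}/\alpha$. They have this property exactly when $\alpha=1$.

This subsection proves that (iii) implies (i). The estimates need only
\begin{equation}\label{linear}
r(a)\le L(1+|a|),\qquad a\in\R,
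\end{equation}
which implies (A2). Since $yI'(y)=-r(I(y))$, the function $\operatorname{sgn}(I(y))\log(1+|I(y)|)$ is then $L$-Lipschitz in $\log y$. Consequently, for each $z>0$,
\begin{equation}\label{growth}
1+|I(zy)|\le(z^L+z^{-L})(1+|I(y)|),\qquad \frac{I(zy)}{I(y)}\ge c_z>0\ \text{ when $|I(y)|$ is large}.
\end{equation}
Let $\tau_a$ be the first time at which $P$ equals $a$, with $\tau_a=\infty$ if this never happens.

\begin{prop}\label{pr:tails}
Assume \eqref{linear} and let the data be bounded. The regular solution has the following properties, for some $\delta>0$ and all large $a$.
\begin{enumerate}
\item[(a)] $|X|\le C(1+|P|)$. If $r$ is bounded, then $Y$ is bounded.
\item[(b)] $\P(\tau_{-a}\le T)\le Ca^{-1-\delta}/U'(-a)$.
\item[(c)] If $\beta_+$ exists and equals $0$ or $1$, then $\P(\tau_a\le T)=O(a^{-n})$ for every $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a stopping time $\tau$ and work on $\{\tau\le T\}$. Put $y=D_\tau$, $m=M_T/M_\tau$ and $h=\|H\|_\infty$, and let $\Q$ be the measure associated with $D$. Since $P_T=I(D_T)$ and $I$ is decreasing,
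\[
\Gamma_z:=\big(P_T-I(zym)\big)\big(zym-D_T\big)\ge0,\qquad z>0.
\]
Regularity gives $\E_\tau[mX_T]\le X_\tau$ and $\E_\tau[D_TX_T]=yX_\tau$. Expanding the product, we obtain the inequality on which the whole proof rests:
\begin{equation}\label{key}
0\le y^{-1}\E_\tau\Gamma_z\le(z-1)X_\tau+(z+1)h+\E^\Q_\tau[I(zym)]-z\,\E^0_\tau[I(zym)].
\end{equation}

(a) For fixed $z$, \eqref{moments} and \eqref{growth} bound the last two terms by $C(1+|P_\tau|)$. Take $z=2$ and $z=\frac12$. If $r$ is bounded, then $|I(zym)-P_\tau|\le\|r\|_\infty|\log(zm)|$. In that case \eqref{key} gives $(z-1)Y_\tau\le C$ for both values of $z$.

(b) Let $\tau=\tau_{-a}$ and $\xi=P_T^-$. By \eqref{key}, $\E_\tau\Gamma_1\le Cya$. On $\{D_T\ge2ym\}$ we have $D_T\xi\le D_T|I(ym)|+2\Gamma_1$, and on the complement $\xi\le|I(2ym)|$. Hence $\E^\Q_\tau\xi\le Ca$.

Next, $\Q(D_T\le y/2\mid\cF_\tau)=\E_\tau[(D_T/y)\1_{\{D_T\le y/2\}}]\le\frac12$. By \eqref{growth}, $D_T>y/2$ implies $\xi>ca$ for a constant $c\in(0,1)$. Thus
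\begin{equation}\label{hit}
\Q(\tau_{-a}\le T)\le2\,\Q(\xi>ca).
\end{equation}
Put $f(a)=\E^\Q[\xi\1_{\{\xi>a\}}]$, which is finite. For large $a$ we have $\{\xi>a\}\subset\{\tau_{-a}\le T\}$, so $f(a)\le Aa\,\Q(\xi>ca)$ with a constant $A\ge1$. Splitting the last event at the level $2Aa$ gives
\[
f(2Aa)\le f(a)\le\frac Ac\big(f(ca)-f(2Aa)\big)+\frac12f(2Aa).
\]
So $f(2Aa)\le\frac{2A}{2A+c}f(ca)$, and iteration yields $f(a)\le Ca^{-\delta}$ for some $\delta>0$. By \eqref{hit}, $\Q(\tau_{-a}\le T)\le Ca^{-1-\delta}$. To conclude, note that $U'(-a)\P(\tau_{-a}\le T)=D_0\Q(\tau_{-a}\le T)$.

(c) Let $\beta=\beta_+$ and $\tau=\tau_a$, so that $y=U'(a)$. As $a\to\infty$, $I(zy)/a\to z^{-\beta}$ locally uniformly in $z>0$. By \eqref{moments} and \eqref{growth}, the conditional means of $|I(ym)/a-m^{-\beta}|$ under $\Q$ and $\Q^0$ tend to zero, uniformly in $\omega$.

The process $M^{-\beta}$ equals $1$ if $\beta=0$, and $\mathcal E(\int\theta\cdot dS)$ if $\beta=1$. In either case it is a martingale under both $\Q$ and $\Q^0$. The leading terms in \eqref{key} therefore cancel at $z=1$, and
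\[
\E_\tau\Gamma_1=o(ya)\qquad\text{uniformly in }\omega.
\]
Fix $\Lambda\ge1$. For large $a$ we have $I(y/(2\Lambda))\le3\Lambda a$. On $\{m\ge1/\Lambda,\ P_T\ge4\Lambda a\}$ it follows that $D_T\le ym/2$ and $P_T-I(ym)\ge\Lambda a$, so that $\Gamma_1\ge ya/2$. By \eqref{moments}, for every $n$,
\[
\P(P_T\ge4\Lambda a)\le\big(C_n\Lambda^{-n-1}+o(1)\big)\,\P(\tau_a\le T).
\]
On the other hand, for large $b$, the event $\{D_T\le2U'(b)\}$ has conditional probability at least $\frac12$ at time $\tau_b$. By \eqref{growth}, $\P(\tau_b\le T)\le2\P(P_T\ge cb)$ with $c\in(0,1)$ independent of $b$. Put $\Lambda'=4\Lambda/c$ and $b=\Lambda'a$. Choosing first $\Lambda$ and then $a$ large, we get
\[
\P(\tau_{\Lambda'a}\le T)\le(\Lambda')^{-n}\,\P(\tau_a\le T).
\]
Iteration proves (c).
\end{proof}

\begin{lemma}\label{le:qv}
In the setting of Proposition \ref{pr:tails}, suppose that $\P(\sup_t|P_t|\ge a)=O(a^{-p'})$ for some $p'>p>1$. Then $X,Y\in\bS^p$ and $Z,\pi^*\in\bH^p$.
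\end{lemma}

\begin{proof}
The claim for $X$ and $Y$ follows from Proposition \ref{pr:tails}(a). For $a=2^n>|P_0|$, let $\sigma_n=\tau_a\wedge\tau_{-a}\wedge T$. On $[U'(a),U'(-a)]$ define
\[
\psi(y)=2\int_y^{U'(-a)}(v-y)I'(v)^2\,dv.
\]
The substitution $v=U'(b)$ gives $0\le\psi\le2\int_{-a}^ar(b)\,db\le Ca^2$. Since $\psi''=2(I')^2$, the process $\psi(D)-\langle P\rangle$ is a local martingale up to $\sigma_n$. Put $A=\langle P\rangle+\langle X\rangle$. Using also \eqref{qvX}, we get $\E_\tau[A_{\sigma_n}-A_{\tau\wedge\sigma_n}]\le C4^n$ for all stopping times $\tau$.

The energy inequality (see \cite{Kaz}) states that if a continuous adapted increasing process $B$ satisfies $\E_\tau[B_T-B_\tau]\le c$ for all $\tau$, then $\E_\tau[(B_T-B_\tau)^k]\le k!\,c^k$ for all integers $k\ge1$. It gives $A_{\sigma_n}^{1/2}\in L^p$ and, for large $n$,
\[
\big\|(A_{\sigma_n}-A_{\sigma_{n-1}})^{1/2}\big\|_p\le C2^n\,\P(\sigma_{n-1}<T)^{1/p}\le C2^{n(1-p'/p)}.
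\]
Summing over $n$ shows that $A_T^{1/2}\in L^p$. Finally, $\int_0^T|\pi^*|^2dt\le A_T$ and $\int_0^T|Z|^2dt\le2A_T$.
\end{proof}

\begin{proof}[Proof that (iii) implies (i) in Theorem \ref{th:class}]
Condition \eqref{linear} holds, so a regular solution exists. Integrating $(\log U')'=-1/r$ gives $\log U'(-a)/\log a\to1/\beta_-\ge p-1$. By Proposition \ref{pr:tails}(b) and (c), $\P(\sup_t|P_t|\ge a)=O(a^{-p-\delta/2})$. Apply Lemma \ref{le:qv}.
\end{proof}

\begin{remark}
If $r$ is bounded, we obtain for all bounded data a unique regular solution, with $Y$ bounded and $Z\in\bigcap_p\bH^p$. This needs no Markov structure, no lower bound on $r$ and no bound on $U'''$.
\end{remark}

\subsection{Necessity of the conditions}

We build the solution first and the market afterwards. Divide $[0,T/2)$ into infinitely many consecutive intervals, and toss one coin in each. A \emph{traded coin} is an event of prescribed probability determined by the increment of $W^1$ over its interval. An \emph{untraded coin} uses $W^d$ instead. A process that moves according to a coin is interpolated over the interval by conditional expectations.

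Let $(x_n)_{n\ge-1}$ be strictly monotone, and let $y_n=y_0s^n$, where $y_0,s>0$ and $s\ne1$. Consider the following game. Round $n\ge0$ starts at $(X,D)=(x_n,y_n)$ and has two moves.
\begin{itemize}
\item A traded coin moves $X$ to $x_{n+1}$ with probability $p_n=\frac{x_n-x_{n-1}}{x_{n+1}-x_{n-1}}$. Otherwise $X$ moves to $x_{n-1}$ and the game ends.
\item If the game continues, an untraded coin moves $D$ to $y_{n+1}$ with probability $\frac1{1+s}$. Otherwise $D$ moves to $y_{n-1}$ and the game ends.
\end{itemize}
Both moves have mean zero. The probability $w_n$ of reaching round $n$ satisfies $w_{n+1}=w_np_n/(1+s)$. So the game ends a.s., at a point $(x_{n-1},y_n)$ or $(x_{n+1},y_{n-1})$, where $(X,D)$ stays until $T/2$. Take $\theta=0$ on $[0,T/2]$. Then $X$ is a wealth process and $D$ is a deflator on that interval.

\begin{proof}[End of the proof of Theorem \ref{th:class}]
Clearly (i) implies (ii). Suppose that (ii) holds and (iii) fails. By Theorem \ref{th:well}, (A2) holds and regular solutions are unique. It therefore suffices to construct, for some bounded data, a regular solution with $X\notin\bS^p$. At least one of two cases occurs.
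\begin{itemize}
\item[$(+)$] $\beta_+\notin\{0,1\}$. Put $b=\beta_+$, take $s<1$, and understand limits in $y$ as $y\to0$.
\item[$(-)$] $(p-1)\beta_->1$. Put $b=-\beta_-$, take $s>1$, and understand limits in $y$ as $y\to\infty$.
\end{itemize}
In both cases $I(sy)/I(y)\to\rho:=s^{-b}\in(1,\infty]$. Choose $s$ so small, respectively so large, that
\begin{equation}\label{choice}
\rho^{p-1}>2(1+s).
\end{equation}
Set $x_n=I(y_{n-2})$ and $\ell=-3$ if $0<b<1$. Otherwise set $x_n=I(y_{n+1})$ and $\ell=3$. Every end point of the game then has the form $(I(y),y)$ or $(I(s^\ell y),y)$. We shall take $y_0$ sufficiently small, respectively large. In particular, all $x_n$ have the same sign and $|x_n|\ge1$.

\emph{Step 1: the market after $T/2$.} For $k\ge0$ let
\[
m_k=\exp\big(-k(W^1_T-W^1_{T/2})-k^2T/4\big),\qquad \varphi(k,y)=\E[m_kI(ym_k)].
\]
By (A1) and (A2), $|I(z)|\le C_\varepsilon e^{\varepsilon\log^2z}$ for every $\varepsilon>0$. So $\varphi$ is continuous in $k$, and $\varphi(0,y)=I(y)$. If $b$ is finite, \eqref{growth} and dominated convergence give
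\[
\varphi(K,y)/I(y)\longrightarrow\E[m_K^{1-b}]=e^{b(b-1)K^2T/4}.
\]
For large $K$, this limit is below $\rho^{-3}$ if $0<b<1$, and above $\rho^3$ otherwise. If $b=\infty$, take $K=1$. For small $y$,
\[
\varphi(1,y)\ge I(s^4y)\,\E[m_1\1_{\{m_1\le s^4\}}]-\E[m_1I(m_1)^-]>I(s^3y).
\]
In every case $I(s^\ell y)$ eventually lies between $\varphi(0,y)$ and $\varphi(K,y)$. Fix $y_0$ accordingly. There are countably many end points, so the intermediate value theorem gives an $\cF_{T/2}$-measurable $k\in[0,K]$ with
\[
X_{T/2}=\varphi(k,D_{T/2}).
\]
On $(T/2,T]$ put $\theta=(k,0,\dots,0)$, $D_t=D_{T/2}M_t$ and $X_t=\E^0_t[I(D_T)]$. Given $\cF_{T/2}$, this is replication in a Black--Scholes market. Thus $X$ is a wealth process on $[0,T]$, $D$ is a deflator, and $D_T=U'(X_T)$.

\emph{Step 2: regularity.} We have
\begin{equation}\label{ratio}
p_n\frac{x_{n+1}}{x_n}=\frac{1-x_{n-1}/x_n}{1-x_{n-1}/x_{n+1}}\le1,\qquad p_n\frac{x_{n+1}}{x_n}\longrightarrow\frac1{1+1/\rho}.
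\end{equation}
Hence $w_n|x_n|\le|x_0|(1+s)^{-n}$. The increments of $X$, $D$ and $XD$ over round $n$ have $L^1$ norm at most
\[
Cw_n|x_n|(1+y_n)\le C\frac{1+s^n}{(1+s)^n},
\]
which is summable. So all three processes are martingales on $[0,T/2]$.

In case $(+)$ the values $y$ of $D_{T/2}$ are bounded above, so $\E[m_kI(ym_k)^-]\le C$. In case $(-)$ they are bounded away from zero, so $\E[m_kI(ym_k)^+]\le C$. In both cases $\E_{T/2}[M_T|X_T|]\le|X_{T/2}|+C$. It follows that $XM$, $D$ and $XD$ are martingales on $[0,T]$.

\emph{Step 3: failure of the moment.} We have $\E\sup_t|X_t|^p\ge w_n|x_n|^p$ for all $n$. By \eqref{ratio} and \eqref{choice},
\[
(w_n|x_n|^p)^{1/n}\longrightarrow\frac{\rho^{p-1}}{(1+1/\rho)(1+s)}>1.
\]
So $X\notin\bS^p$. This example has $H=0$ and initial capital $x_0$. Adding $x-x_0$ to $X$ gives an example with any prescribed capital $x$ and the constant endowment $H=x_0-x$.
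\end{proof}

The same tools apply to the other integrability hypothesis of \cite{HHIRZ}.

\begin{prop}\label{pr:dual}
Let $d_2\ge1$.
\begin{enumerate}
\item[(a)] Suppose that $\beta_\pm$ exist and are finite, with $\beta_->0$, and let $q>1$. Then $U'(X_T+H)\in L^q$ for all bounded data if and only if $\beta_-\ge q-1$.
\item[(b)] For $U(a)=-e^{-a}$ and $\theta=0$, there is a two-valued $H$ such that $U'(X_T+H)\notin L^2$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) If $y=U'(-a)$, then $a=y^{\beta_-+o(1)}$. Proposition \ref{pr:tails}(b) gives $\P(D_T\ge y)\le y^{-1-(1+\delta)\beta_-+o(1)}$, which proves sufficiency. For necessity, use the construction of case $(-)$. Steps 1 and 2 need only $\beta_->0$ and $s>1$. We have $\E[D_T^q]\ge w_ny_n^q$, and
\[
(w_ny_n^q)^{1/n}\longrightarrow\frac{s^q}{(1+s^{\beta_-})(1+s)}.
\]
If $q>1+\beta_-$, this limit exceeds $1$ for large $s$.

(b) Play the game with $x_n=x-2n$ and $y_n=e^{-x_n}$, so that $s=e^2$, and keep $(X,D)$ constant after it ends. Then $H:=I(D_T)-X_T\in\{-2,4\}$ and $w_n=(2+2s)^{-n}$. The solution is regular because $\sum_nnw_ns^n<\infty$. However, $\E[D_T^2]\ge w_ny_n^2\to\infty$, because $s^2>2+2s$.
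\end{proof}

\begin{remark}\label{rk:nonunique}
Uniqueness can fail for a nonnegative $H\in L^2$. Take $U(a)=-e^{-a}$, $\theta=0$ and $x=0$. Let $N_0=2$. In each round, a fair traded coin either sends $N$ to $0$ and ends the game, or doubles $N$. In the second case, an untraded coin continues the game with probability $\frac14$. Round $n\ge0$ is reached with probability $8^{-n}$, so $N\in\bS^2$. Put $H=N_T$. Then $X=2-N$, $D=e^{-2}$ is a regular solution, with expected utility $-e^{-2}$.

Now consider the deflator that starts at $1$ and, at each untraded coin, is multiplied by $4$ if the game continues and by $0$ otherwise. Its terminal value $\eta$ equals $4^n$ with probability $8^{-n}/2$ for each $n\ge0$, and is $0$ otherwise. So $\E\eta=1$, $\eta\in\cD$, $\eta H=0$ and $\E[\eta\log\eta]=\log4$. As $V(z)=z\log z-z$, we get $u\le J(\eta/4)=-\frac14<-e^{-2}$. By \eqref{value}, the regular solution constructed in Theorem \ref{th:well}(a) is a different one.
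\end{remark}

\section{The half-line: power utility with an endowment}\label{s:half}

Let $U(a)=a^\gamma/\gamma$ with $0<\gamma<1$, and let $H$ be positive and bounded. Wealth is now nonnegative, and $\pi$ denotes the proportion of wealth invested. The class $\Pi$ consists of the proportions in $\bH^2$. The system of \cite[Section 5.3]{HHIRZ} is
\begin{equation}\label{power}
\left\{\begin{aligned}
X_t&=x+\int_0^tX_s\pi^*_s\cdot dS_s,\qquad \pi^*=\frac{Z^\cH+\theta}{1-\gamma},\\
Y_t&=(\gamma-1)\log\Big(1+\frac H{X_T}\Big)-\int_t^TZ_s\cdot dW_s-\int_t^T\Big[\frac{\gamma|Z^\cH_s+\theta_s|^2}{2(\gamma-1)}-\frac{|Z_s|^2}2\Big]ds.
\end{aligned}\right.
\end{equation}
Put $D=X^{\gamma-1}e^Y$. By It\^o's formula, solutions correspond to pairs of a strictly positive wealth process $X$ and a strictly positive deflator $D$ with $D_T=(X_T+H)^{\gamma-1}$.

Theorem 5.5 of \cite{HHIRZ} asserts solvability for large $x$. The paper leaves open whether the solution associated with the optimal wealth has $Z^\cH\in\bH^2$. Neither property holds in general.

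\begin{theorem}\label{th:power}
\begin{enumerate}
\item[(a)] Let $\theta\ne0$ be constant and $H=1$. For no $x>0$ is the optimal wealth the forward component of a solution of \eqref{power}. If $d_2=0$, there is no solution at all.
\item[(b)] Let $d_2\ge1$. There are a bounded deterministic $\theta$ and an $H$ with values in $(0,1]$ with the following property. For every $x>0$, \eqref{power} has a solution whose forward component is the unique optimal wealth, but $Z^\cH\notin\bH^2$ and the supremum over $\Pi$ is not attained.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Choose $y$ such that the replicable claim $\xi=((yM_T)^{-1/(1-\gamma)}-1)^+$ has $\E^0\xi=x$. It is the unique maximizer of $U(a+1)-yM_Ta$ over $a\ge0$, hence the unique optimal terminal wealth. But $\P(\xi=0)>0$. If $d_2=0$, any solution would satisfy $D_0M_T=(X_T+1)^{\gamma-1}\le1$, whereas $M_T$ is unbounded.

(b) Take $\theta=(\1_{[0,T/2]},0,\dots,0)$, so that $M_T$ is a function of $W^1_{T/2}$. Let $\zeta$ be a function of $W^d_T-W^d_{T/2}$ that is uniformly distributed on $(0,1)$. Define
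\[
\kappa=\exp(-e^{M_T}),\qquad H=1\wedge(\zeta/\kappa)^{1/(1-\gamma)},\qquad g(a)=\int_0^1\big(a+1\wedge(v/\kappa)^{1/(1-\gamma)}\big)^{\gamma-1}dv.
\]
Thus $g(a)=\E_{T/2}[(a+H)^{\gamma-1}]$. The random function $g$ is continuous and strictly decreasing on $(0,\infty)$, with
\[
g(0+)\ge\int_0^\kappa\frac\kappa v\,dv=\infty,\qquad g(a)\le a^{\gamma-1},\qquad g(a)\le1+\kappa a^{\gamma-1}.
\]
For $y>0$, let $\xi_y>0$ solve $g(\xi_y)=yM_T$. It is a function of $W^1_{T/2}$, bounded by $(yM_T)^{-1/(1-\gamma)}$. The map $y\mapsto\E^0\xi_y$ is continuous and decreases from $\infty$ to $0$. Choose $y$ with $\E^0\xi_y=x$, and put
\[
X_t=\E^0_t\xi_y,\qquad D_t=\E_t[(\xi_y+H)^{\gamma-1}].
\]
Then $X$ is a strictly positive wealth process. The martingale $D$ equals $yM$ on $[0,T/2]$ and is driven by $W^d$ afterwards, so it is a deflator. Hence $(X,D)$ solves \eqref{power}. For every nonnegative wealth process $X'$ starting at $x$, we have $\E[D_TX_T']\le xy=\E[D_TX_T]$. As in Theorem \ref{th:well}(b), $X$ is the unique optimal wealth.

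On $\{yM_T\ge2\}$ we have $\kappa X_T^{\gamma-1}\ge1$, that is, $\log X_T\le-e^{M_T}/(1-\gamma)$. Since $M_T$ is lognormal, $\log X_T$ is not integrable. But $\pi^*\in\bH^2$ would make
\[
\log X_T=\log x+\int_0^T\pi^*\cdot dS-\frac12\int_0^T|\pi^*|^2dt
\]
integrable. So $Z^\cH\notin\bH^2$.

Finally, stop trading when $\int|\pi^*|^2dt$ reaches $n$. These strategies belong to $\Pi$, and by Fatou's lemma their expected utilities tend to the optimal value. A maximizer over $\Pi$ would therefore have wealth $X$, which is impossible.
\end{proof}

\section{Links to earlier methods}\label{s:links}

\paragraph{Convex duality.} The proof of Theorem \ref{th:well}(a) follows the duality method of \cite{BF,S01,OZ}, which was applied to \eqref{fbsde} in \cite{MT}. The conditions on $U(-\lambda H^-)$ and $U(-\varepsilon H^+)$, and the use of the Young function $\Phi$, are as in \cite{BFG}. Replacing elasticity at $+\infty$ by a finiteness condition such as \eqref{finite} is an idea of \cite{KS}. The admissible wealth processes of \cite{OZ,MT} are supermartingales under all martingale measures of finite generalized entropy. Lemma \ref{le:super} shows that here it is enough to test the minimal measure.

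\paragraph{Weighted inequalities and zigzag martingales.} Kramkov and Weston \cite{KW} compare the dual optimizer with a reference deflator after a stopping time, and obtain a Muckenhoupt condition for utilities on the half-line. Inequality \eqref{key} is a comparison of this kind. The gain of $\delta$ in Proposition \ref{pr:tails}(b) is Gehring's self-improvement argument \cite{Geh}. The game of Section 3.3 is a zigzag martingale, or bi-martingale, in the sense of \cite{Bur,AH}.

\paragraph{What is not covered.} We have not removed the elasticity condition at $-\infty$. Theorem \ref{th:class} concerns bounded endowments and utilities for which $\beta_\pm$ exist, and Proposition \ref{pr:dual} does not classify the case $\beta_-=0$. Endowments that depend on $X_T$, which \cite{FI} allows, are not treated.

\end{document}
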